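\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Superlevel sets for small caps: a short proof]{A short proof of the sharp superlevel set estimates for small caps of the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fu, Guth, and Maldague on superlevel sets of functions with Fourier support near the parabola. We prove the general form of the theorem, which depends on the distribution of the nonzero small cap pieces. The argument consists of two counts of overlapping Fourier supports and two truncations made inside a convolution. It uses no wave packets, broad/narrow analysis, or pigeonholing.
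\end{abstract}

\maketitle

This paper gives a short proof of the superlevel set estimates of Fu, Guth, and Maldague \cite{FGM}. Those estimates imply the small cap decoupling theorem of Demeter, Guth, and Wang \cite{DGW} for the parabola, as well as the planar case of the Bourgain--Demeter theorem \cite{BD}. We first state the case of exponential sums and review earlier proofs. The general theorem is in \S\ref{results}.

Let $N\ge2$, let $\Xi\subset[-1,1]$ be $\gtrsim\frac1N$-separated, and let
\[ F(x)=\sum_{\xi\in\Xi}a_\xi e^{2\pi i(x_1\xi+x_2\xi^2)},\qquad |a_\xi|\le1. \]

\begin{theorem}[\cite{FGM}]\label{expsum}
If $R\in[N,N^2]$ and $Q_R$ is a square of side $R$, then for all $\a,\e>0$,
\[ |\{x\in Q_R:|F(x)|\ge\a\}|\le C_\e N^\e\begin{cases}
N^2R\,\a^{-4}\sum_\xi|a_\xi|^2&\text{if }\a^2>R,\\
N^2R^2\a^{-6}\sum_\xi|a_\xi|^2&\text{if }N\le\a^2\le R,\\
R^2&\text{if }\a^2<N.
\end{cases} \]
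\end{theorem}

The proof in \cite{FGM} builds on the high/low method of Guth, Maldague, and Wang \cite{GMW}. It pigeonholes the Fourier support into a regular configuration, prunes wave packets, divides the plane by a stopping time, and applies local bilinear restriction. A broad/narrow argument with parabolic rescaling then gives the linear estimate. Guth and Maldague \cite{GM} found a second route, through amplitude dependent wave envelope estimates, which also uses pruning, bilinear restriction, and broad/narrow analysis. Johnsrude \cite{J} refined that route to have logarithmic losses, and Jeong and Oh \cite{JO} developed estimates of this type for moment curves.

For canonical caps, the high/low method has recently been sharpened by Deng, Fan, Guo, Guo, and Luo \cite{DFGGL} on the torus, by Li and Yung \cite{LY} over $\mathbb Q_p$, and by Du \cite{Du} over $\R$. These papers remove the $\e$-loss or reduce it to a logarithm, and each passes through a broad estimate and a rescaling. Our aim is different. We keep the $\e$-loss of \cite{FGM} and shorten the high/low argument for small caps. No result from the literature is used beyond Plancherel's theorem and Young's inequality.

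\section{Main results}\label{results}

Let $R\ge2$ and $\b\in[\frac12,1]$, and put $\rho_0=\lceil R^\b\rceil^{-1}$. Let $\mc N$ be the $R^{-1}$-neighborhood of $\P^1=\{(t,t^2):|t|\le1\}$. The lines $\xi_1=j\rho_0$, for integers $|j|<\lceil R^\b\rceil$, cut $\mc N$ into \emph{small caps} $\g$. Each $\g$ meets $\P^1$ above an interval of length $\rho_0$, whose midpoint $c_\g$ we call the center of $\g$.

Throughout, $f$ is a Schwartz function with $\widehat f$ supported in $\mc N$, and
\[ \widehat{f_\g}=\one_\g\widehat f,\qquad U_\a=\{x\in\R^2:|f(x)|\ge\a\}. \]
We write $X\lesssim Y$ for $X\le CY$. Constants may depend on $\e$ and on the constants in the hypotheses, and on nothing else.

\begin{theorem}[\cite{FGM}]\label{uniform}
If $\|f_\g\|_\infty\lesssim1$ for every $\g$, then for all $\a,\e>0$,
\[ |U_\a\cap[-R,R]^2|\le C_\e R^\e\begin{cases}
R^{2\b-1}\a^{-4}\sum_\g\|f_\g\|_2^2&\text{if }\a^2>R,\\
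R^{2\b}\a^{-6}\sum_\g\|f_\g\|_2^2&\text{if }R^\b\le\a^2\le R,\\
R^2&\text{if }\a^2<R^\b.
\end{cases} \]
\end{theorem}

Call $\g$ \emph{active} if $f_\g\ne0$. Let $\lambda(s)$ be the largest number of active caps that meet an arc of $\P^1$ lying above an interval of length $s$, and set
\[ \Lambda=\max\{\lambda(s)\lambda(s^{-1}R^{-1}):\ s\text{ dyadic},\ R^{-\b}\le s\le R^{-1/2}\}, \]
with $\Lambda=0$ if there is no such $s$. The main theorem is the following.

\begin{theorem}[\cite{FGM}]\label{main}
If $\|f_\g\|_\infty\lesssim1$ for every $\g$, then for all $\a,\e>0$,
\[ |U_\a|\le C_\e R^\e\max\Big(\frac{\Lambda}{\a^4},\frac{\lambda(1)^2}{\a^6}\Big)\sum_\g\|f_\g\|_2^2. \]
\end{theorem}

The first entry of the maximum is the larger one exactly when $\a^2\Lambda>\lambda(1)^2$, which gives the two cases in the statement of \cite{FGM}. Our three theorems are Theorems 1, 3, and 4 in the arXiv version of that paper. We refer to it for the examples showing sharpness and for the passage to $(\ell^q,L^p)$ decoupling.

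We will prove that for every height $A>0$,
\[ |f|^2\le C_\e R^\e\frac{\lambda(1)^2}{A^2}+h,\qquad\text{where}\quad \|h\|_2^2\le C_\e R^\e(\Lambda+A^2)\sum_\g\|f_\g\|_2^2. \]
Theorem \ref{main} then follows from Chebyshev's inequality. Three features keep the proof short.
\begin{enumerate}
\item To prune a function, we cut it where its modulus exceeds $A$ and convolve with a reproducing kernel. This produces no tails to estimate.
\item A single count of quadruples serves as the high lemma and the low lemma at every scale, including the small cap scale. It needs no regularity of the set of active caps. It also holds for arbitrary averaging kernels, so no weight functions have to be compared.
\item We expand the square of the discarded part and estimate every product, however close its two frequencies are. Each product is cut according to whether the square function of a surrounding arc exceeds a multiple of the number of active caps in that arc. These local thresholds can be summed. This replaces the stopping time, local bilinear restriction, and the broad/narrow argument with its rescaling.
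\end{enumerate}

Several ideas come from earlier work. Pruning from fine caps to coarse caps at height about $\lambda(1)/\a$ is due to \cite{GMW,FGM}, and the geometry behind (2) is that of their high lemmas. Estimating the part discarded at each scale separately follows \cite{GM}. Pruning by truncating values and projecting again appears, in a smooth and more precise form, in \cite{Du}. The orthogonality in (3) is that of Fefferman \cite{F} and C\'ordoba \cite{C}. Combining a Whitney decomposition with $L^2$ and $L^\infty$ bounds goes back to Tao, Vargas, and Vega \cite{TVV}, and \cite{DFGGL,LY,Du} sum cross terms using the mass of each frequency interval. What appears to be new is the form of Proposition \ref{square} and its use, arc by arc, in the splitting \eqref{split}.

In \S\ref{implications} we deduce Theorems \ref{expsum} and \ref{uniform} from Theorem \ref{main}. The pruning and the two counts are in \S\ref{tools}, and \S\ref{proof} combines them.

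\section{Implications of Theorem \ref{main}}\label{implications}

\begin{proof}[Proof of Theorem \ref{uniform}]
We have $\lambda(s)\lesssim sR^\b$ for $s\ge R^{-\b}$. Hence $\lambda(1)\lesssim R^\b$ and $\Lambda\lesssim R^{2\b-1}$, and Theorem \ref{main} gives
\begin{equation}\label{unif}
|U_\a|\lesssim R^\e\max\big(R^{2\b-1}\a^{-4},R^{2\b}\a^{-6}\big)\sum_\g\|f_\g\|_2^2.
\end{equation}
This contains the first two cases. The third is the trivial bound by area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expsum}]
A translation changes only the arguments of the $a_\xi$, so we may assume $Q_R\subset[-R,R]^2$. Choose $\b$ with $R^\b=N$. Let $f(x)=\eta(x/R)F(x)$, where $\eta$ is a fixed Schwartz function with $|\eta|\ge1$ on $[-1,1]^2$ and $\widehat\eta$ supported in the open unit disc. Then $\widehat f$ is a sum of bumps of radius $R^{-1}$ centered at the points $(\xi,\xi^2)$, with $L^1$ norms $O(1)$ and $L^2$ norms $O(R|a_\xi|)$. Each $\g$ meets $O(1)$ of the bumps. Therefore $\|f_\g\|_\infty\le\int_\g|\widehat f|\lesssim1$ and $\sum_\g\|f_\g\|_2^2\lesssim R^2\sum_\xi|a_\xi|^2$. Now \eqref{unif} gives the first two cases, and the third is again trivial.
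\end{proof}

\section{Tools to prove Theorem \ref{main}}\label{tools}

Fix $\e>0$ and a nonzero $f$ as in Theorem \ref{main}. Put
\[ K=\lceil R^\e\rceil\ge2,\qquad \d_k=K^kR^{-1/2}\quad(0\le k\le m), \]
where $m$ is the least integer with $\d_m\ge1$. Then $m\lesssim1$ and $\log R\lesssim K$. In particular, constants are allowed to grow at each step of an induction on $k$.

Let $\mc I_k$ consist of the intervals $\tau=[j\d_k,(j+1)\d_k)$, $j\in\Z$, which contain the center of an active cap. Write $c_\tau$ for the midpoint of $\tau$. The collection $\mc I_m$ has at most two members. For $k\ge1$, the \emph{children} of $\tau\in\mc I_k$ are the members of $\mc I_{k-1}$ contained in $\tau$. The children of $\tau\in\mc I_0$ are the active caps with center in $\tau$.

For $\mc T\subset\mc I_k$, let $n(\mc T)$ be the number of active caps with center in $\bigcup\mc T$, and let $E(\mc T)$ be the sum of $\|f_\g\|_2^2$ over those caps. The totals are
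\[ n=n(\mc I_k)\le2\lambda(1),\qquad E=E(\mc I_k)=\sum_\g\|f_\g\|_2^2. \]

The \emph{spectrum} of a function is the support of its Fourier transform. Define
\[ \Gamma(c,r_1,r_2)=\{\xi\in\R^2:|\xi_1-c|\le r_1,\ |\xi_2-\xi_1^2|\le r_2\}. \]
Since $R^{-1}\le2\rho_0$, each $f_\g$ has spectrum in $\Gamma(c_\g,3\rho_0,4\d_0^2)$. Note also that $\rho_0\le\d_0$.

\subsection{Pruning}

Fix a smooth $\chi:\R^2\to[0,1]$ which equals $1$ on $[-4,4]^2$ and is supported in $[-5,5]^2$. For $\tau\in\mc I_k$ define $\phi_\tau$ by
\[ \widehat{\phi_\tau}(\xi)=\chi\Big(\frac{\xi_1-c_\tau}{\d_k},\frac{\xi_2-\xi_1^2}{\d_k^2}\Big). \]
The affine substitution $\xi=(c_\tau+\d_k\eta_1,\ c_\tau^2+2c_\tau\d_k\eta_1+\d_k^2\eta_2)$ turns this into $\chi(\eta_1,\eta_2-\eta_1^2)$. So $\|\phi_\tau\|_1$ is an absolute constant. Let $\nu_\tau$ be the probability density $|\phi_\tau|/\|\phi_\tau\|_1$.

Let $A>0$ be a parameter, to be chosen in \S\ref{end}. No constant below depends on $A$.

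\begin{definition}
Put $g_\g=f_\g$. For $k=0,\dots,m$ in turn and $\tau\in\mc I_k$, put
\[ u_\tau=\sum_{\sigma\text{ child of }\tau}g_\sigma,\qquad
g_\tau=\phi_\tau*(u_\tau\one_{\{|u_\tau|\le A\}}),\qquad
b_\tau=\phi_\tau*(u_\tau\one_{\{|u_\tau|>A\}}). \]
\end{definition}

Thus $g_\tau$ is passed on to the next scale and $b_\tau$ is discarded. All of these functions are continuous, bounded, and square integrable.

\begin{lemma}[Properties of the pruning]\label{prune}
For each $\tau\in\mc I_k$:
\begin{enumerate}
\item[(a)] $g_\tau$ and $b_\tau$ have spectrum in $\Gamma(c_\tau,5\d_k,5\d_k^2)$, and $u_\tau=g_\tau+b_\tau$;
\item[(b)] $|g_\tau|\lesssim A$ and $|g_\tau|^2+|b_\tau|^2+A|b_\tau|\lesssim|u_\tau|^2*\nu_\tau$;
\item[(c)] $\|g_\tau\|_2^2\le\|u_\tau\|_2^2\lesssim E(\{\tau\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectra of $g_\tau$ and $b_\tau$ lie in the support of $\widehat{\phi_\tau}$, which gives the first part of (a). Hence, for every child $\sigma$ of $\tau$, the spectrum of $g_\sigma$ lies in $\Gamma(c_\sigma,3\d_k,4\d_k^2)$. Here we use $K\ge2$ if $k\ge1$, and $\rho_0\le\d_0$ if $k=0$. Since $|c_\sigma-c_\tau|\le\d_k/2$, we have $\widehat{\phi_\tau}=1$ on that set. So $u_\tau=\phi_\tau*u_\tau=g_\tau+b_\tau$.

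In (b), the first bound is immediate. The bounds for $|g_\tau|^2$ and $|b_\tau|^2$ follow from Cauchy--Schwarz, and the bound for $A|b_\tau|$ from $A|u_\tau|\one_{\{|u_\tau|>A\}}\le|u_\tau|^2$.

The first inequality in (c) holds because $|\widehat{\phi_\tau}|\le1$. The spectra of the $g_\sigma$ have bounded overlap, so $\|u_\tau\|_2^2\lesssim\sum_\sigma\|g_\sigma\|_2^2$. Induction on $k$ gives the second inequality.
\end{proof}

Summing the identities $u_\tau=g_\tau+b_\tau$ over all intervals at all scales, we obtain
\begin{equation}\label{decomp}
f=\sum_{\tau\in\mc I_m}g_\tau+\sum_{k=0}^mB_k,\qquad B_k=\sum_{\tau\in\mc I_k}b_\tau.
\end{equation}

\subsection{A high/low frequency lemma}

For a finite set $\Sigma\subset\R$, let $\lambda_\Sigma(s)$ be the largest number of its points in a closed interval of length $s$.

\begin{lemma}[High/low lemma]\label{highlow}
Let $0<\rho\le\d$. Let $\Sigma\subset\R$ be finite and $\rho$-separated, and partitioned into classes $\tau$ of diameter at most $\d$. For $c\in\Sigma$, let $v_c\in L^2$ have spectrum in $\Gamma(c,5\rho,5\d^2)$ and satisfy $|v_c|\le V$. Then for any probability densities $\mu_\tau$,
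\[ \sum_\tau\Big|\sum_{c\in\tau}v_c\Big|^2*\mu_\tau\le41\sum_\tau\sum_{c\in\tau}|v_c|^2*\mu_\tau+h,\qquad \|h\|_2^2\lesssim DV^2\sum_{c\in\Sigma}\|v_c\|_2^2, \]
where
\[ D=\max_{c\in\Sigma}\sum_{\substack{c'\in\Sigma\\20\rho<|c-c'|\le\d}}\lambda_\Sigma\Big(\frac{\d^2}{|c-c'|}\Big). \]
\end{lemma}

\begin{proof}
The left side is the sum of $h_p=(v_c\overline{v_{c'}})*\mu_\tau$ over ordered pairs $p=(c,c')$ lying in a common class $\tau$. Each $c$ has at most $41$ partners with $|c-c'|\le20\rho$. Since $2|v_cv_{c'}|\le|v_c|^2+|v_{c'}|^2$, these pairs contribute at most the first term on the right. Let $h$ be the modulus of the sum over the remaining pairs, and consider only those pairs from now on.

Write $p\sim q$ if the spectra of $h_p$ and $h_q$ meet. Suppose that $(c,c')\sim(d,d')$. Then $\xi-\xi'=\zeta-\zeta'$ for some $\xi,\xi',\zeta,\zeta'$ in the spectra of $v_c,v_{c'},v_d,v_{d'}$ respectively. Put $t=\xi_1-\xi_1'=\zeta_1-\zeta_1'$, and note that $2|t|\ge|c-c'|$. Comparing second coordinates gives
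\[ 2|t|\,|\xi_1-\zeta_1|=\big|\xi_1^2-(\xi_1')^2-\zeta_1^2+(\zeta_1')^2\big|\le20\d^2. \]
Since $\rho\le\d\le\d^2/|c-c'|$, it follows that
\[ |c-d|\le\frac{30\d^2}{|c-c'|}. \]
Comparing first coordinates gives $|(c-c')-(d-d')|\le20\rho$, so there are $O(1)$ choices of $d'$ for each $d$. Thus $\#\{q:q\sim p\}\lesssim\lambda_\Sigma(\d^2/|c-c'|)$. By Plancherel's theorem and the symmetry of $\sim$,
\[ \|h\|_2^2\le\sum_{p\sim q}\|h_p\|_2\|h_q\|_2\le\sum_p\#\{q:q\sim p\}\,\|h_p\|_2^2. \]
Finally, $\|h_p\|_2\le V\|v_c\|_2$ by Young's inequality. Sum over $c'$ and then over $c$.
\end{proof}

Iterating the lemma controls the square function of any collection of intervals at any scale. Put
\[ M=K^3(\Lambda+A^2). \]

\begin{proposition}\label{square}
There is a constant $C_0$ such that for every $0\le k\le m$, every $\mc T\subset\mc I_k$, and all probability densities $\mu_\tau$,
\[ \sum_{\tau\in\mc T}|u_\tau|^2*\mu_\tau\le C_0\,n(\mc T)+h,\qquad \|h\|_2^2\lesssim M\,E(\mc T). \]
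\end{proposition}

\begin{proof}
We use induction on $k$. Let $\mc T'$ be the set of all children of members of $\mc T$. Apply Lemma \ref{highlow} with $\d=\d_k$ to the functions $g_\sigma$, $\sigma\in\mc T'$, indexed by their centers and grouped by parent.

If $k=0$, we take $\rho=\rho_0$ and $V\lesssim1$. The first term from the lemma is at most $41\sum_{\g\in\mc T'}\|f_\g\|_\infty^2\lesssim n(\mc T)$. To estimate $D$, group the points $c'$ by the dyadic number $s$ with $s<|c-c'|\le2s$. Each such $s$ lies in $[R^{-\b},R^{-1/2}]$. It accounts for at most $2\lambda(s)$ terms, each at most $\lambda(s^{-1}R^{-1})$. Hence $D\lesssim\Lambda\log R\lesssim M$, as required.

If $k\ge1$, we take $\rho=\d_{k-1}$ and $V\lesssim A$. The sum defining $D$ has $O(K)$ terms, each at most $\lambda_\Sigma(K\d_k)\lesssim K^2$. With Lemma \ref{prune}(c), this shows that the error term has squared $L^2$ norm $\lesssim K^3A^2E(\mc T)$. By Lemma \ref{prune}(b), the first term is at most a constant times
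\[ \sum_{\tau\in\mc T}\ \sum_{\sigma\text{ child of }\tau}|u_\sigma|^2*(\nu_\sigma*\mu_\tau). \]
Each $\nu_\sigma*\mu_\tau$ is a probability density, so the inductive hypothesis for $\mc T'$ applies to this sum. Since $n(\mc T')=n(\mc T)$ and $E(\mc T')=E(\mc T)$, adding the two error terms completes the step.
\end{proof}

\subsection{Reproducing kernels for products}\label{products}

Fix $k$ and write $\d=\d_k$. Consider the intervals $J=[js,(j+1)s)$ with $j\in\Z$ and $s\in\{\d,2\d,4\d,\dots\}$. For such a $J$, with midpoint $c_J$, define
\begin{align*}
\mc W_J&=\{(\tau,\tau')\in\mc I_k\times\mc I_k:\ c_\tau\in J,\ \ s\le|c_\tau-c_{\tau'}|+\d<2s\},\\
\mc T_J&=\{\tau\in\mc I_k:\ |c_\tau-c_J|\le3s\}.
\end{align*}
Every ordered pair, including those with $\tau=\tau'$, belongs to exactly one $\mc W_J$. Also $\mc W_J\subset\mc T_J\times\mc T_J$. We keep only those $J$ for which $\mc W_J$ is nonempty. They have $s\le2+2\d$, so $O(\log R)$ lengths $s$ occur. For each length, a given $\tau$ belongs to at most seven of the $\mc T_J$. Therefore
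\begin{equation}\label{sums}
\sum_Jn(\mc T_J)\lesssim Kn,\qquad \sum_JE(\mc T_J)\lesssim KE.
\end{equation}

\begin{lemma}\label{kernels}
There are Schwartz functions $\psi_p$, indexed by $p=(\tau,\tau')\in\mc I_k\times\mc I_k$, such that:
\begin{enumerate}
\item[(a)] $b_\tau b_{\tau'}=\psi_p*(b_\tau b_{\tau'})$;
\item[(b)] the $\psi_p$ with $p\in\mc W_J$ have a common modulus $w_J$, and $\|w_J\|_1\lesssim1$;
\item[(c)] $\sum_p|\widehat{\psi_p}|^2\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in\mc W_J$, write $c=c_\tau$ and $c'=c_{\tau'}$, and define
\[ \widehat{\psi_p}\big((c+c',c^2+(c')^2)+\omega\big)=\chi\Big(\frac{\omega_1}{3\d},\frac{\omega_2-2c_J\omega_1}{30s\d}\Big). \]
The right side depends only on $J$ and $\omega$, and it is a linear change of variables in $\chi$. This gives (b).

If $\xi=(c,c^2)+\omega$ is in the spectrum of $b_\tau$, then $|\omega_1|\le5\d$ and
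\[ |\omega_2-2c_J\omega_1|=\big|(\xi_2-\xi_1^2)+\omega_1^2+2(c-c_J)\omega_1\big|\le60s\d. \]
The same holds for $b_{\tau'}$, with $c'$ in place of $c$. Adding, we see that $\widehat{\psi_p}=1$ on the spectrum of $b_\tau b_{\tau'}$. This gives (a).

For (c), suppose that $\widehat{\psi_p}(\zeta)\ne0$, and write $\zeta=(c+c',c^2+(c')^2)+\omega$ and $\ell=|c-c'|$. Then $\zeta_1=c+c'+O(\d)$, and
\[ 2\zeta_2-\zeta_1^2-\ell^2=2(\omega_2-2c_J\omega_1)+2(2c_J-c-c')\omega_1-\omega_1^2. \]
The right side is $O(s\d)$, hence $O(\d(\ell+\d))$. If two pairs with gaps $\ell>\tilde\ell$ both have $\widehat{\psi_p}(\zeta)\ne0$, then $\ell\ge\d$, so $\ell^2-\tilde\ell^2\lesssim\d\ell$ and $\ell-\tilde\ell\lesssim\d$. Thus $\zeta$ determines both $c+c'$ and $|c-c'|$ to within $O(\d)$. The centers are $\d$-separated, so this leaves $O(1)$ pairs $p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

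\subsection{The discarded parts}

\begin{proposition}\label{discard}
For each $0\le k\le m$ there is a function $h_k\ge0$ with
\[ |B_k|^2\lesssim\frac{Kn^2}{A^2}+h_k,\qquad \|h_k\|_2^2\lesssim KME. \]
\end{proposition}

\begin{proof}
We use the notation of \S\ref{products}. For each $J$, let
\[ S_J=\sum_{\tau\in\mc T_J}|u_\tau|^2*\nu_\tau,\qquad Y_J=\{x:S_J(x)>2C_0\,n(\mc T_J)\}. \]
On $Y_J$ we have $S_J\le2h$, where $h$ is the function given by Proposition \ref{square} for $\mc T_J$. Together with Lemma \ref{prune}(b), this gives
\begin{equation}\label{high}
\int_{Y_J}\Big(\sum_{\tau\in\mc T_J}|b_\tau|^2\Big)^2\lesssim\int_{Y_J}S_J^2\lesssim M\,E(\mc T_J).
\end{equation}
On the complement of $Y_J$, Lemma \ref{prune}(b) gives
\begin{equation}\label{low}
\sum_{\tau\in\mc T_J}|b_\tau|\lesssim\frac{S_J}{A}\lesssim\frac{n(\mc T_J)}{A}.
\end{equation}

Now expand $B_k^2$, apply Lemma \ref{kernels}(a) to each product, and cut inside the convolution. With $p=(\tau,\tau')$,
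\begin{equation}\label{split}
B_k^2=\sum_J\sum_{p\in\mc W_J}\psi_p*\big(b_\tau b_{\tau'}\one_{\R^2\setminus Y_J}\big)+\sum_J\sum_{p\in\mc W_J}\psi_p*\big(b_\tau b_{\tau'}\one_{Y_J}\big).
\end{equation}
By Lemma \ref{kernels}(b), \eqref{low}, and \eqref{sums}, the first double sum has modulus at most
\[ \sum_Jw_J*\Big[\Big(\sum_{\tau\in\mc T_J}|b_\tau|\Big)^2\one_{\R^2\setminus Y_J}\Big]\lesssim\sum_J\frac{n(\mc T_J)^2}{A^2}\le\frac{n}{A^2}\sum_Jn(\mc T_J)\lesssim\frac{Kn^2}{A^2}. \]
Let $h_k$ be the modulus of the second double sum. By Plancherel's theorem, Cauchy--Schwarz, and Lemma \ref{kernels}(c), followed by \eqref{high} and \eqref{sums},
\[ \|h_k\|_2^2\lesssim\sum_J\sum_{p\in\mc W_J}\int_{Y_J}|b_\tau b_{\tau'}|^2\lesssim M\sum_JE(\mc T_J)\lesssim KME.\qedhere \]
\end{proof}

\subsection{Choosing the height}\label{end}

For each of the at most two intervals $\tau\in\mc I_m$, Lemma \ref{prune} gives $\int|g_\tau|^4\lesssim A^2E\le ME$. The decomposition \eqref{decomp} has at most $m+3\lesssim1$ terms. So Cauchy--Schwarz and Proposition \ref{discard} yield
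\[ |f|^2\le C_1\frac{Kn^2}{A^2}+h,\qquad \|h\|_2^2\lesssim K^4(\Lambda+A^2)E, \]
with $C_1$ independent of $A$. Choose $A^2=2C_1Kn^2/\a^2$. Then $h\ge\a^2/2$ on $U_\a$, and since $n\le2\lambda(1)$,
\[ \a^4|U_\a|\le4\|h\|_2^2\lesssim K^5\Big(\Lambda+\frac{\lambda(1)^2}{\a^2}\Big)\sum_\g\|f_\g\|_2^2. \]
Finally, $K\le2R^\e$. Replacing $\e$ by $\e/5$ proves Theorem \ref{main}.\qed

\begin{thebibliography}{DFGGL}

\bibitem[BD]{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem[C]{C} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem[DGW]{DGW} C. Demeter, L. Guth, and H. Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. \textbf{30} (2020), 989--1062.

\bibitem[DFGGL]{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo, and Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

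\bibitem[Du]{Du} J. Du, \emph{Parabola decoupling inequalities with constant loss}, arXiv:2612.14426.

\bibitem[F]{F} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem[FGM]{FGM} Y. Fu, L. Guth, and D. Maldague, \emph{Sharp superlevel set estimates for small cap decouplings of the parabola}, Rev. Mat. Iberoam. \textbf{39} (2023), 975--1004; arXiv:2107.13139.

\bibitem[GM]{GM} L. Guth and D. Maldague, \emph{Amplitude dependent wave envelope estimates for the cone in $\R^3$}, arXiv:2206.01093.

\bibitem[GMW]{GMW} L. Guth, D. Maldague, and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024), 875--917.

\bibitem[JO]{JO} S. Jeong and C. Oh, \emph{Amplitude dependent wave envelope type estimates for moment curves and applications}, arXiv:2611.26581.

\bibitem[J]{J} B. Johnsrude, \emph{Small cap decoupling for the parabola with logarithmic constant}, arXiv:2305.00125.

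\bibitem[LY]{LY} Z. K. Li and P.-L. Yung, \emph{An improved high-low method for the parabola}, arXiv:2609.33949.

\bibitem[TVV]{TVV} T. Tao, A. Vargas, and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\end{thebibliography}

\end{document}
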